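# Harmonic balls in Liouville quantum gravity are strictly nested and have fractal boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bou-Rabee and Gwynne constructed the increasing family of harmonic balls $\Lambda_t(z)$ in $\gamma$-Liouville quantum gravity (LQG) and asked whether it is strictly increasing. We prove that it is, for every $\gamma\in(0,2)$. In fact the closed balls, for all centres and masses, are the sublevel sets of one jointly Hölder continuous function. We also confirm their prediction that the boundaries have Euclidean and LQG Hausdorff dimension greater than one. Finally, we show that although the family is unique, a single harmonic ball is not determined by its centre and mass.

## 1. Introduction

Fix $\gamma\in(0,2)$ and $\alpha_0<Q=2/\gamma+\gamma/2$. Let $h=h^{\mathbb C}-\alpha_0\log|\cdot|$, where $h^{\mathbb C}$ is a whole-plane Gaussian free field (GFF) with mean zero on the unit circle. Let $\mu$ and $D_h$ be the $\gamma$-LQG measure and metric of $h$.

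A *harmonic ball* centred at $z$ is an open set $A\ni z$ such that $\int_A f\,d\mu=\mu(A)f(z)$ for every $f$ harmonic near $\overline A$. As in [BG], we also require this for Green potentials, in bounded neighbourhoods of $\overline A$, of measures supported off $A$.

### Previous results

The main theorem of Bou-Rabee and Gwynne [BG, Theorem 1.1] states that almost surely, for every $z$, there is a unique family of harmonic balls $(\Lambda_t(z))_{t>0}$ with the following properties.

- Each $\Lambda_t(z)$ is bounded, connected and equal to the interior of its closure. It has mass $t$ and a $\mu$-null boundary.
- The family increases continuously in $t$ and shrinks to $\{z\}$ as $t\downarrow0$.

These sets are the scaling limit of internal DLA on mated-CRT maps [BG2]. By [BG, Theorem 1.2], their complementary components are bounded by Jordan curves, and for Lebesgue-a.e. $t$ the set $\Lambda_t(0)$ is neither a Lipschitz domain nor a metric ball.

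Problem 4 of [BG] asks whether $\overline{\Lambda_s}\subset\Lambda_t$ for $s<t$. After their Problem 2, the authors predict that the Euclidean and LQG dimensions of $\partial\Lambda_t$ exceed one. I know of no later progress on either question.

In uniformly elliptic settings, compact containment of mean value sets is studied in [AB1], and Hölder continuity of Hele-Shaw hitting times in [CJK]. Armstrong and Blank [AB2] construct special smooth operators for which mean value sets of given centre and volume are not unique. These results do not cover the singular, non-doubling measure $\mu$.

### New results

**Theorem 1 (strict nesting).** There is a deterministic $\beta=\beta(\gamma,\alpha_0)>0$ such that the following holds almost surely. There is a function $T:\mathbb C^2\to[0,\infty)$ with
$$\overline{\Lambda_t(z)}=\{x:T(z,x)\le t\}\qquad\text{for all }z\in\mathbb C,\ t>0,$$
and for each $R$ there is a random $C_R<\infty$ such that
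$$|T(z,x)-T(z',x')|\le C_R\,(|z-z'|+|x-x'|)^\beta\qquad(z,z',x,x'\in\overline B_R).$$
In particular, $\overline{\Lambda_s(z)}\subset\Lambda_t(z)$ for all $z$ and all $s<t$. If $\Lambda_t(z)\subset B_R$, then
$$\operatorname{dist}\big(\Lambda_s(z),\mathbb C\setminus\Lambda_t(z)\big)\ge\big((t-s)/C_R\big)^{1/\beta}.$$

Write $\dim$ and $\dim_{D_h}$ for Euclidean and LQG Hausdorff dimension. A *continuum* is a compact connected set with more than one point.

**Theorem 2 (fractal boundary).** There is $c=c(\gamma)>0$ such that almost surely, for every $z$, every $t>0$ and every open set $O$ meeting $\partial\Lambda_t(z)$,
$$1+c\le\dim(O\cap\partial\Lambda_t(z))\le2-c,\qquad \dim_{D_h}(O\cap\partial\Lambda_t(z))\ge1+c.$$
Both lower bounds hold for every continuum in $\partial\Lambda_t(z)$. In particular, no $\partial\Lambda_t(z)$ contains a rectifiable arc.

**Theorem 3 (single balls are not unique).** Almost surely, for every $z$, the following hold for an open dense set of $t\in(0,\infty)$.

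1. The set $\mathbb C\setminus\overline{\Lambda_t(z)}$ is disconnected.
2. There is a bounded connected harmonic ball $A\ne\Lambda_t(z)$ centred at $z$, with $A=\operatorname{int}\overline A$, $\mu(A)=t$ and $\mu(\partial A)=0$.

For a dense $G_\delta$ set of $t$ there are infinitely many such $A$.

Theorem 1 strengthens the main theorem of [BG] and solves its Problem 4. Theorem 3 shows that the uniqueness statement there cannot be extended from families to single balls. We do not determine the exact dimensions.

The main idea is a barrier argument (Lemma 3.3). At each good scale, it multiplies the relative gap between two ordered solutions of the obstacle problem by a fixed factor. If their free boundaries are close, that gap must stay bounded. We then show that *every* point has a positive proportion of good scales.

## 2. Notation and inputs

Write $r_k=2^{-k}$ and $\mathbb A_{r,R}(y)=\{x:r<|x-y|<R\}$. Centres equal to $0$ are omitted, and $\operatorname{dist}$ is always Euclidean. Green functions satisfy $\Delta G_U(x,\cdot)=-\delta_x$, and $G_U\nu=\int_U G_U(\cdot,w)\,\nu(dw)$. With $h_r(y)$ the circle average, put
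$$m(y,r)=r^{\gamma Q}e^{\gamma h_r(y)}.$$
We use the following results.

**(I1) The obstacle problem** [BG, Sections 3 and 5]. Almost surely, for all $z$ and $t>0$, there is a compactly supported function $v_t=v_t^z\ge0$, continuous off $z$, with these properties. The sets $\Omega_t=\Omega_t(z)=\{v_t>0\}$ are open and connected, contain $z$, and increase with $t$. Moreover,
$$\Delta v_t=\mu|_{\Omega_t}-t\delta_z,\quad \mu(\Omega_t)=t,\quad\mu(\partial\Omega_t)=0,\quad\bigcap_{t>0}\overline{\Omega_t}=\{z\},\quad\Lambda_t(z)=\operatorname{int}\overline{\Omega_t}.$$

**(I2) Standard LQG facts** [BP, RV, GM]. The measure $\mu$ is non-atomic and has full support. The metric $D_h$ is a length metric inducing the Euclidean topology. Both satisfy locality, Weyl scaling, and the coordinate change rule for translations and dilations. When $\alpha_0=0$, the following also hold.

- For $1<p<4/\gamma^2$ and $|y|,r\le R$,
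$$\mathbb E[\mu(B_r(y))^p]\le C_{p,R}\,r^{\zeta},\qquad\zeta=(2+\gamma^2/2)p-\gamma^2p^2/2>2.\tag{2.1}$$
We fix one such $p$.
- For some $\chi=\chi(\gamma)>0$, almost surely $|x-x'|\le C D_h(x,x')^\chi$ on bounded sets [DFGPS].
- The geodesic between two fixed points is almost surely unique [MQ].

**(I3) A Gaussian Hölder inequality** [CDP, Theorem 1]. Let $X_1,\dots,X_N$ be centred, jointly Gaussian vectors. Suppose that $\operatorname{Var}\sum_i\langle a_i,X_i\rangle\le q\sum_i\operatorname{Var}\langle a_i,X_i\rangle$ for all vectors $a_i$. Then $\mathbb P(\bigcap E_i)\le\prod\mathbb P(E_i)^{1/q}$ for $E_i\in\sigma(X_i)$.

**(I4) Mean porosity** [KR]. Let $X\subset\mathbb C$ be compact. Suppose that for all large $n$ and all $x\in X$, at least $n/2$ of the disks $B_{3r_k}(x)$, $1\le k\le n$, contain a disk of radius $\varepsilon r_k$ disjoint from $X$. Then $\dim X\le2-c(\varepsilon)$, with $c(\varepsilon)>0$.

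**(I5) Strong confluence** [BK, Proposition 6]. Let $\alpha_0=0$. Almost surely, for every $D_h$-geodesic $P:[0,\ell]\to\mathbb C$, all $0<s<t<\ell$ and all $\varepsilon>0$, every geodesic with endpoints close enough to $P(s)$ and $P(t)$ contains $P([s+\varepsilon,t-\varepsilon])$. Hence every nonconstant geodesic shares an arc with a geodesic between rational points. This result, from a recent preprint, is used only for the bounds on $\dim_{D_h}$.

**A volume bound.** There is a deterministic $\beta_0>0$ such that almost surely, for each $R$,
$$\mu(B_r(x))\le C_Rr^{\beta_0}\qquad(|x|,r\le R).\tag{2.2}$$
For $\alpha_0=0$ this follows from (2.1) and a union bound.

In general, $m(0,r_k)=r_k^{\gamma(Q-\alpha_0)+o(1)}$. The variables $\mu(B_{r_k}\setminus B_{r_{k+1}})/m(0,r_k)$ are identically distributed and integrable, so $\mu(B_r)$ is bounded by a power of $r$. Now fix a small $\varepsilon>0$. If $|x|<r^\varepsilon$, use $B_r(x)\subset B_{2r^\varepsilon}$. Otherwise use $\mu=|\cdot|^{-\gamma\alpha_0}\mu_{h^{\mathbb C}}$. This proves (2.2).

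By (2.2), $G_{B_r(x)}\mu\le C_Rr^{\beta_0}$. Also, the logarithmic potentials of the measures $0\le\nu\le\mu|_{B_R}$ are equicontinuous, and they tend to zero locally uniformly as $\nu(\mathbb C)\to0$.

Some events below quantify over continuous functions or paths. They are built from analytic sets, so they are measurable once $\sigma$-algebras are completed, as we always assume.

## 3. Local solutions

For open $U$, let $\mathcal S(U)$ be the set of continuous $u:U\to[0,\infty)$ such that
$$0\le\Delta u\le\mu\ \text{ in }U,\qquad\Delta u=\mu\ \text{ in }\{u>0\}.$$
We call $\Gamma(u)=U\cap\partial\{u>0\}$ a *free boundary*. By (I1), $v_t^z\in\mathcal S(\mathbb C\setminus\{z\})$ and $\partial\Lambda_t(z)\subset\Gamma(v_t^z)$.

A *barrier* at $(y,r)$ is a continuous $\psi\ge0$ on $\overline B_{2r}(y)$ that vanishes on $\overline B_r(y)$ and satisfies $\Delta\psi\le\mu$ in $B_{2r}(y)$. Define
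$$a(y,r)=\sup_{\psi\text{ barrier}}\ \min_{\partial B_{2r}(y)}\psi,\qquad b(y,r)=\sup G_{B_{4r}(y)}\mu,\qquad b^*(y,r)=C_0\sup G_{\mathbb A_{4r,6r}(y)}\mu.$$
Here $C_0$ is the Harnack constant of $\partial B_5$ in $\mathbb A_{4,6}$.

All three quantities are increasing and homogeneous of degree one in $\mu$. The quantity $a(y,r)$ depends only on $\mu$ restricted to $\overline{\mathbb A}_{r,2r}(y)$. It is finite, by the minimum principle applied to $\psi+G_{B_{2r}(y)}\mu$ at $y$.

**Lemma 3.1.** Almost surely, $a(y,r)>0$ for all $y,r$.

*Proof.* For each $z\in\partial B_{2r}(y)$, use (I1) to choose $t_z$ with $\Omega_{t_z}(z)\subset B_r(z)$. Finitely many of these sets cover the circle. Let $w_1,\dots,w_N$ be the corresponding functions $v^z_{t_z}$. The inequality $\Delta w\le\mu$ is preserved by minima and averages. So $N^{-1}\sum_i\min(w_i,1)$ is a barrier, and it is positive on the circle. ∎

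The next lemma is the analogue of Caffarelli's non-degeneracy and growth estimates [Ca]. The argument for (b) and (c) appears in [BG, Section 6].

**Lemma 3.2.** Let $u\in\mathcal S(U)$.

(a) If $\overline B_{2r}(y)\subset U$ and $u\not\equiv0$ on $B_r(y)$, then $\max_{\partial B_{2r}(y)}u\ge a(y,r)$.

(b) If $B_{4r}(y)\subset U$ and $u$ has a zero in $\overline B_{2r}(y)$, then $u\le9b(y,r)$ on $\overline B_{2r}(y)$.

(c) If $B_{6r}(y)\subset U$ and $u$ has a zero on $\partial B_{5r}(y)$, then $u\le b^*(y,r)$ on $\overline B_{5r}(y)$.

(d) Suppose $U$ is connected and each $u_n\in\mathcal S(U)$ has a zero in a fixed compact subset of $U$. Then a subsequence converges locally uniformly to some $u_\infty\in\mathcal S(U)$. Along it, every limit in $U$ of points of $\Gamma(u_n)$ belongs to $\Gamma(u_\infty)$.

*Proof.* (a) Otherwise some barrier $\psi$ exceeds $u$ on $\partial B_{2r}(y)$. Then $\psi-u$ is superharmonic in $\{u>0\}\cap B_{2r}(y)$ and nonnegative on its boundary. So $u\le\psi=0$ on $B_r(y)$.

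(b) The function $u+G_{B_{4r}(y)}(\Delta u)$ is harmonic in $B_{4r}(y)$ and dominates $u$. At a zero of $u$ it is at most $b(y,r)$. Apply Harnack's inequality.

(c) The same argument in $\mathbb A_{4r,6r}(y)$ bounds $u$ on $\partial B_{5r}(y)$. Since $u$ is subharmonic, the bound holds inside.

(d) Take a connected open $V\Subset U$ containing the given compact set, and a disk $B\supset\overline V$. The potentials $G_B(\Delta u_n|_V)$ are bounded and equicontinuous. Adding them to $u_n$ gives nonnegative harmonic functions on $V$, which are locally bounded by Harnack's inequality. This gives a convergent subsequence, and the conditions defining $\mathcal S(U)$ pass to the limit.

If $\Gamma(u_n)\ni x_n\to x\in U$, then $u_\infty(x)=0$. By (a), $\max_{\partial B_{2r}(x)}u_\infty\ge a(x,r)>0$ for all small $r$. So $x\in\Gamma(u_\infty)$. ∎

**Lemma 3.3 (gap amplification).** Suppose $b(y,r)\le Ma(y,r)$. Let $u,\tilde u\in\mathcal S(B_{4r}(y))$, where $u\not\equiv0$ on $B_r(y)$ and $\tilde u$ has a zero in $B_r(y)$. Suppose that $\tilde u\ge(1+\lambda)u$ on $\overline B_{2r}(y)$ for some $\lambda>0$. Then, with $\theta=1/(18M)$,
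$$\lambda\le9M\qquad\text{and}\qquad\tilde u\ge\big(1+(1+\theta)\lambda\big)u\ \text{ on }\overline B_r(y).$$

*Proof.* Write $a=a(y,r)$. By Lemma 3.2(b), $u\le\tilde u\le9Ma$ on $\overline B_{2r}(y)$. Lemma 3.2(a) then gives $(1+\lambda)a\le9Ma$, which is the first claim.

Choose a barrier with $\psi\ge a/2$ on $\partial B_{2r}(y)$, and put
$$w=\tilde u-(1+\lambda+\theta\lambda)u+\lambda\psi.$$
In $\{u>0\}\cap B_{2r}(y)$ we have $\Delta\tilde u=\Delta u=\mu$, so $\Delta w\le-\theta\lambda\mu\le0$ there. Where $u=0$, we have $w\ge0$. On $\partial B_{2r}(y)$,
$$w\ge\lambda(\psi-\theta u)\ge\lambda(a/2-9\theta Ma)=0.$$
By the minimum principle, $w\ge0$ on $\overline B_{2r}(y)$. Since $\psi=0$ on $\overline B_r(y)$, the second claim follows. ∎

## 4. Good scales at every point

Until Proposition 4.4 we take $\alpha_0=0$. Let $\mathcal F(U)$ be the $\sigma$-algebra generated by $h|_U$ modulo additive constants. Put $\mathcal G_n=2^{-n-2}\mathbb Z^2\cap B_n$, so that $|\mathcal G_n|\le Cn^24^n$.

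**Lemma 4.1 (decoupling).** Let $E_i\in\mathcal F(U_i)$ for $1\le i\le N$. Then $\mathbb P(\bigcap E_i)\le\prod\mathbb P(E_i)^{1/q}$ in each of the following cases.

(a) The $U_i$ are disjoint disks, and $q=2$.

(b) The $U_i$ are concentric annuli, the inner radius of $U_i$ is at least $L>1$ times the outer radius of $U_{i+1}$, and $q=1+3/(L-1)$.

*Proof.* For a test function $f$ of mean zero, let $\|f\|^2=\operatorname{Var}(h,f)$. This norm is dual to the Dirichlet norm $\|\phi\|_\nabla^2=\frac1{2\pi}\int|\nabla\phi|^2$. By (I3) and finite-dimensional approximation, it suffices to show that $\|\sum f_i\|^2\le q\sum\|f_i\|^2$ for mean-zero $f_i\in C_c^\infty(U_i)$.

Suppose $f$ is supported in a disk $B$. Extending $\phi|_B$ by reflection in $\partial B$ doubles its energy, so
$$\Big|\int f\phi\Big|\le\sqrt2\,\|f\|\,\|\phi\|_{\nabla,B}.\tag{4.1}$$
Summing over disjoint disks and using Cauchy–Schwarz proves (a).

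For (b), let $f$ be supported in $B_r$ and $g$ outside $B_R$, where $r<R$ and both have mean zero. The potential $\phi=-\log|\cdot|*g$ has $\|\phi\|_\nabla=\|g\|$ and is harmonic in $B_R$. Since $|\nabla\phi|^2$ is subharmonic there, $\|\phi\|_{\nabla,B_r}\le(r/R)\|g\|$. So (4.1) gives, for $i\ne j$,
$$|\operatorname{Cov}((h,f_i),(h,f_j))|\le\sqrt2\,L^{-|i-j|}\|f_i\|\|f_j\|.$$
Summing over $i,j$ proves (b). ∎

Given an event $E$, let $E(y,r)$ be the same event for the field $h(y+r\,\cdot)$. The next statement is a form of [GM2, Lemma 3.1].

**Corollary 4.2.** For each $\kappa>0$ there is $\delta>0$ with the following property. Let $E\in\mathcal F(\mathbb A_{1/4,8})$ with $\mathbb P(E)\ge1-\delta$. Then almost surely, for all large $n$ and all $y\in\mathcal G_n$, the event $E(y,r_k)$ fails for at most $\kappa n$ indices $k\in[1,n]$.

*Proof.* Among more than $\kappa n$ failing indices, at least $\kappa n/7$ are congruent modulo $7$. By Lemma 4.1(b) with $L=4$, this has probability at most $2^n\delta^{\kappa n/14}$, which is at most $8^{-n}$ for small $\delta$. Apply a union bound over $y$ and Borel–Cantelli. ∎

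The quantity $b$ depends on a whole disk, so it needs a separate argument. This is where we use $\zeta>2$.

**Lemma 4.3.** There are $M,\kappa_0>0$ such that almost surely, for all large $n$ and all $y\in\mathcal G_n$, at least $\kappa_0n$ indices $k\in[1,n]$ satisfy $b(y,r_k)\le M\,m(y,r_k)$.

*Proof.* By translation invariance and Borel–Cantelli, it suffices to bound the failure probability for $y=0$ by $2^{-(2+\eta)n}$, for some $\eta>0$. Put $m_k=m(0,r_k)$ and
$$Y_j=\sup_{x\in\mathbb C}\int_{2r_j\le|w|<4r_j}\Big(1+\log^+\frac{r_j}{|x-w|}\Big)\mu(dw).$$
Since $G_{B_{4r_k}}(x,w)\le\frac1{2\pi}\log(8r_k/|x-w|)$, we have
$$b(0,r_k)\le\sum_{j\ge k}(1+j-k)Y_j.\tag{4.2}$$

Next, $Y_j\le C\sum_{i\ge j}\max_S\mu(S)$, where $S$ ranges over the $O(4^{i-j})$ dyadic squares of side $r_i$ meeting $B_{4r_j}$. By (2.1), for $j\ge0$,
$$\|Y_j\|_{L^p}\le C\sum_{i\ge j}(4^{i-j}2^{-i\zeta})^{1/p}\le C2^{-j\zeta/p}.$$
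By scaling, $Y_j/m_k$ has the law of $Y_{j-k}$. Hence, for $j\ge k$, the event
$$F_{k,j}=\{Y_j>M'2^{-\varepsilon(j-k)}m_k\}\in\mathcal F(\mathbb A_{r_j/2,\,8r_k})$$
has probability at most $C(M')^{-p}2^{-(\zeta-\varepsilon p)(j-k)}$.

Call $k$ *bad* if $F_{k,j}$ occurs for some $j\ge k$. If $k$ is not bad, (4.2) gives $b(0,r_k)\le Mm_k$ with $M=M'\sum_{i\ge0}(1+i)2^{-\varepsilon i}$.

Choose $\varepsilon>0$ small and an integer $\ell_0$ large so that
$$\sigma:=(\zeta-\varepsilon p)/q>2,\qquad\text{where }q=1+3/(2^{\ell_0-4}-1).$$
Let $k_1$ be the first bad index in $[1,n]$. Given $k_i$, choose $j_i$ such that $F_{k_i,j_i}$ occurs, and let $k_{i+1}$ be the first bad index in $[j_i+\ell_0,n]$, if there is one. With $\ell_i=j_i-k_i+\ell_0$, the number of bad indices in $[1,n]$ is at most $\sum_{i\ge1}\ell_i$.

For a deterministic sequence $(k_i,j_i)$ with this spacing, Lemma 4.1(b) gives
$$\mathbb P\Big(\bigcap_iF_{k_i,j_i}\Big)\le\prod_i\big(\delta\,2^{-\sigma\ell_i}\big),$$
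where $\delta\to0$ as $M'\to\infty$. Fix $\sigma'\in(2,\sigma)$ and $\kappa_0>0$ with $\sigma'(1-\kappa_0)>2$. Sum over all sequences with $\sum\ell_i\ge(1-\kappa_0)n$. The probability of more than $(1-\kappa_0)n$ bad indices is then at most
$$2^{-\sigma'(1-\kappa_0)n}\Big(1+\delta\sum_{\ell\ge1}2^{-(\sigma-\sigma')\ell}\Big)^n.$$
For large $M'$ this is at most $2^{-(2+\eta)n}$ with $\eta>0$. ∎

**Proposition 4.4.** Let $\alpha_0<Q$ be arbitrary. There are $M,\kappa>0$ such that almost surely, for each $R$ and all large $n$, the following holds. For every $x\in\overline B_R$ there are a point $y$ and at least $\kappa n$ indices $k\in[1,n]$ with
$$|x-y|\le r_k/4\qquad\text{and}\qquad b(y,r_k)\le Ma(y,r_k).$$

*Proof.* For $\alpha_0=0$, let $y$ be a point of $\mathcal G_n$ nearest to $x$. By Lemma 3.1, the event $\{a(0,1)\ge m(0,1)/M''\}$ has probability close to one when $M''$ is large. Corollary 4.2 and Lemma 4.3 therefore give at least $\kappa_0n/2$ suitable indices.

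Now let $\alpha_0$ be arbitrary. If $|x|\ge2^{-\kappa_0n/4}$, take the point and indices just found for $h^{\mathbb C}$, and discard those with $k\le\kappa_0n/4+4$. For the others, $B_{4r_k}(y)\subset B_{|x|/2}(x)$. On this disk the density $|\cdot|^{-\gamma\alpha_0}$ varies by a factor of at most $3^{\gamma|\alpha_0|}$, so it suffices to enlarge $M$.

If $|x|<2^{-\kappa_0n/4}$, take $y=0$ and consider the indices $k\le\kappa_0n/4-2$. By scaling, the finite sequence of values $b(0,r_k)/a(0,r_k)$, $k\ge1$, is stationary. Its tail $\sigma$-algebra is trivial, since the germ $\sigma$-algebra of the GFF at $0$ is. By Birkhoff's theorem, if $M$ is large, then at least half of these indices are suitable for all large $n$.

In both cases $\kappa=\kappa_0/10$ works. ∎

## 5. Proof of Theorem 1

Define $T(z,x)=\inf\{t>0:x\in\Omega_t(z)\}$. In Steps 1–3 the points $z,z',x,x'$ lie in $\overline B_R$, and $C$ may depend on $R$ and $h$.

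**Step 1: the diagonal.** Suppose $x\notin\Omega_t(z)$, and let $B=B_{2|x-z|}(z)$. The function $v_t-tG_B(z,\cdot)+G_B\mu$ is superharmonic in $B$ and nonnegative on $\partial B$. Evaluating it at $x$ gives $t\log2\le2\pi G_B\mu(x)$. Therefore
$$T(z,x)\le C|x-z|^{\beta_0}.\tag{5.1}$$
In particular $T$ is locally bounded, so in Steps 2 and 3 we need only consider small increments.

**Step 2: regularity in $x$.** Let $s<t$. In $v_t-(t/s)v_s$ the poles cancel. This function is superharmonic in $\Omega_s$ and nonnegative outside it, so
$$v_t\ge(t/s)\,v_s.\tag{5.2}$$

Suppose $T(z,x)<s<t<T(z,x')$, so that $v_s(x)>0$ and $v_t(x')=0$. Let $n$ be the largest integer with $|x-x'|\le r_n/4$. If $|x-z|\le2^{-\kappa n/2}$, then (5.1) gives $t\le C2^{-\kappa\beta_0n/2}$.

Otherwise, take $y$ and the indices from Proposition 4.4, and discard those with $k\le\kappa n/2+3$. There remain $N\ge\kappa n/2-3$ indices. For each of them, $x,x'\in B_{r_k}(y)$ and $z\notin B_{4r_k}(y)$.

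Apply Lemma 3.3 to $u=v_s$ and $\tilde u=v_t$ at these indices in increasing order, starting from (5.2). The conclusion at one index supplies the hypothesis at the next, since $2r_{k'}\le r_k$ for $k'>k$. At the last index we obtain
$$(t/s-1)(1+\theta)^{N-1}\le9M.$$

Since $s\le C$, both cases give $t-s\le C|x-x'|^{\beta_1}$ for a deterministic $\beta_1>0$. Hence $|T(z,x)-T(z,x')|\le C|x-x'|^{\beta_1}$.

**Step 3: regularity in $z$.** Let $\delta=|z-z'|$ be small, and put $\rho=\sqrt\delta$ and $B=B_\rho(z)$. If $x\in\overline B$, then both $T(z,x)$ and $T(z',x)$ are at most $C\rho^{\beta_0}$, by (5.1).

Suppose $x\notin\overline B$. By (5.1), we can take $s=T(z,x)+C\rho^{\beta_0}$ so that $\overline B\cup\{x\}\subset\Omega_s(z)$. Put $t=s(\rho+\delta)/(\rho-\delta)$. By the Poisson formula, the harmonic measures of $B$ satisfy $t\omega_{z'}\ge s\omega_z$. Extend $G_B$ by zero and set
$$w=\big(v_t^{z'}-tG_B(z',\cdot)\big)-\big(v_s^z-sG_B(z,\cdot)\big).$$
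Then $w$ is continuous, and
$$\Delta w=\mu|_{\Omega_t(z')}-\mu|_{\Omega_s(z)}-t\omega_{z'}+s\omega_z.$$
So $w$ is superharmonic in $\Omega_s(z)$. It is nonnegative outside $\Omega_s(z)$, and hence everywhere. Thus $v_t^{z'}(x)\ge v_s^z(x)>0$, which gives
$$T(z',x)\le t\le T(z,x)+C\delta^{\beta_0/2}+C\delta^{1/2}.$$
Exchanging $z$ and $z'$ completes the Hölder estimate.

**Step 4: level sets.** Fix $z$ and write $T=T(z,\cdot)$. By continuity,
$$\{T<t\}\subset\Omega_t\subset\overline{\Omega_t}\subset\{T\le t\}.$$
Since $v_t$ has compact support,
$$v_t(x)=\frac1{2\pi}\int_{\Omega_t}\log\frac{|x-w|}{|x-z|}\,\mu(dw).\tag{5.3}$$
As $\mu(\Omega_t\setminus\Omega_s)=t-s$, the map $t\mapsto v_t$ is continuous, locally uniformly off $z$.

If $v_t(x)>0$, it follows that $T(x)<t$. If $x\notin\overline{\Omega_t}$, choose $r$ with $v_t=0$ on $\overline B_{2r}(x)$. For $t'$ slightly larger than $t$, we have $v_{t'}<a(x,r)$ on that disk. Lemma 3.2(a) gives $v_{t'}(x)=0$, so $T(x)>t$. Thus
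$$\Omega_t=\{T<t\},\qquad\overline{\Lambda_t}=\overline{\Omega_t}=\{T\le t\}.\tag{5.4}$$
The remaining assertions follow, because $T\le s$ on $\overline{\Lambda_s}$ and $T\ge t$ off $\Lambda_t$. ∎

## 6. Free boundaries are porous and contain no geodesics

The statements about free boundaries in Sections 6 and 7 are local. They can be checked on countably many disks whose closures avoid $0$. On such a disk, the laws of $h$ and $h^{\mathbb C}$ modulo constants are equivalent. So the statements hold for all $\alpha_0$, and we take $\alpha_0=0$ in the proofs.

**Proposition 6.1.** There is $c=c(\gamma)>0$ such that almost surely every free boundary $\Gamma$ has $\dim\Gamma\le2-c$ and $\mu(\Gamma)=0$.

*Proof.* Let $E(y,r)$ be the event that for every $w\in\partial B_{2r}(y)$,
$$9b(w,\varepsilon r)<a(y,r)\qquad\text{and}\qquad\mu(B_{\varepsilon r}(w))\ge\varepsilon'm(y,r).$$
Choose $\varepsilon<1/8$ small, and then $\varepsilon'$ small, so that Corollary 4.2 applies with $\kappa=\kappa_0/4$.

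Let $u\in\mathcal S(U)$ and $x\in\Gamma=\Gamma(u)$. Suppose that $|x-y|\le r/4$, that $B_{4r}(y)\subset U$, and that $E(y,r)$ holds. By Lemma 3.2(a), $u(w)\ge a(y,r)$ for some $w\in\partial B_{2r}(y)$. By Lemma 3.2(b), $u$ has no zero in $B_{\varepsilon r}(w)$. Hence
$$B_{\varepsilon r}(w)\subset B_{3r}(x)\setminus\Gamma.$$
Corollary 4.2 and (I4), applied to compact subsets of $\Gamma$, give the dimension bound.

By Lemma 4.3, there are such pairs $(y,r)$ with $r$ arbitrarily small that also satisfy $b(y,r)\le Mm(y,r)$. For these pairs,
$$\mu(B_{3r}(x))\le Cb(y,r)\le(CM/\varepsilon')\,\mu(B_{3r}(x)\setminus\Gamma).$$
So no point of $\Gamma$ is a $\mu$-density point of $\Gamma$. As in [BG, Section 8], the density theorem for Radon measures gives $\mu(\Gamma)=0$. ∎

Call $(y,r)$ a *trap* if $a(y,r)>b^*(y,r)$. A similar event is used in [BG, Section 11]. By Lemma 3.2(a) and (c), a trap has the following property:
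$$\text{if }u\in\mathcal S(B_{6r}(y))\text{ has a zero on }\partial B_{5r}(y),\text{ then }u\equiv0\text{ on }B_r(y).\tag{6.1}$$

**Proposition 6.2.** Almost surely, every line segment meets $B_r(y)$ for traps $(y,r)$ with arbitrarily small $r$. Consequently, no free boundary contains a line segment.

*Proof.* The trap event lies in $\mathcal F(B_{6r}(y))$, and its probability $p_0$ does not depend on $(y,r)$. Take a smooth function supported in $B_3$ and equal to $1$ on $\overline B_2$. Adding $L$ times this function to $h$ multiplies $a(0,1)$ by $e^{\gamma L}$ and leaves $b^*(0,1)$ unchanged. By the Cameron–Martin theorem, $p_0>0$.

Consider the sequences $y_j=w+13jr_ne$, $1\le j\le n^2$, where $w\in4^{-n}\mathbb Z^2\cap B_n$ and $e$ is a $4^n$-th root of unity. There are $e^{O(n)}$ such sequences. By Lemma 4.1(a), the probability that a given sequence contains no trap $(y_j,r_n)$ is at most $(1-p_0)^{n^2/2}$. So almost surely, for large $n$, every sequence contains a trap.

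Given a segment, for large $n$ some sequence has all its points at distance less than $r_n$ from it. This proves the first claim. For small $r$ the segment also meets $\partial B_{5r}(y)$, so the second claim follows from (6.1). ∎

**Proposition 6.3.** Almost surely, no free boundary contains a nonconstant $D_h$-geodesic.

*Proof.* Fix distinct rational points $x_0,x_1$, and let $P$ be the geodesic between them. Fix a rational disk $U\not\ni x_0$, and let $U'$ be the concentric disk of half the radius. Let
$$F=\{P\cap U'\ne\emptyset,\text{ and }P\cap U\subset\Gamma(u)\text{ for some }u\in\mathcal S(U)\}.$$
By (I5), and because geodesics are simple curves, it suffices to show that $\mathbb P(F)=0$.

*Step 1: an obstruction.* Fix $\varepsilon\in(0,1/8)$ and a finite set $W\subset\partial B_2$ such that the disks $B_\varepsilon(w)$, $w\in W$, cover $\partial B_2$. Put
$$V(y,r)=\{w\in W:P\cap\overline B_{4\varepsilon r}(y+rw)=\emptyset\}.$$
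Suppose that $F$ holds, that $B_{6r}(y)\subset U$, and that $P$ meets $B_r(y)$. By Lemma 3.2(c), $u\le b^*(y,r)$ on $\overline B_{5r}(y)$. The function $u$ is subharmonic and vanishes on $P\cap U$. So the Beurling estimate gives, with a universal $C_1$,
$$u(x)\le C_1\big(\operatorname{dist}(x,P)/r\big)^{1/2}\,b^*(y,r)\qquad(x\in\partial B_{2r}(y)).\tag{6.2}$$

For $V\subset W$, call $(y,r,V)$ *blocked* if

(i) $a(y,r)>C_1\sqrt{5\varepsilon}\,b^*(y,r)$, and

(ii) $a(y+rw,\varepsilon r)>b^*(y,r)$ for all $w\in V$.

We claim that in the situation above, $(y,r,V(y,r))$ is not blocked. By Lemma 3.2(a), $u(x)\ge a(y,r)$ at some $x\in\partial B_{2r}(y)$. If (i) holds, then (6.2) gives $\operatorname{dist}(x,P)>5\varepsilon r$. So $x\in B_{\varepsilon r}(y+rw)$ for some $w\in V(y,r)$. Lemma 3.2(a) at this disk gives $a(y+rw,\varepsilon r)\le b^*(y,r)$, so (ii) fails.

*Step 2: a likely event.* For each nonempty $V\subset W$, fix a smooth $\phi_V\ge0$ with $\|\phi_V\|_\nabla=1$. Choose it supported in $\bigcup_{w\in V}B_{4\varepsilon}(w)$ and positive on $\bigcup_{w\in V}\overline B_{2\varepsilon}(w)$. Put $\phi_V^{y,r}=\phi_V((\cdot-y)/r)$.

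Let $E(y,r)$ be the event that (i) holds and that, for every nonempty $V$:

- $(h,\phi_V^{y,r})_\nabla\le L$;
- $(y,r,V)$ is blocked for the field $h+L\phi_V^{y,r}$.

Adding $L\phi_V^{y,r}$ leaves $b^*(y,r)$ unchanged and does not decrease $a(y,r)$. It multiplies the left side of (ii) by a factor that tends to infinity with $L$. So we can choose $\varepsilon$ small, and then $L$ large, so that Corollary 4.2 applies with $\kappa=1/8$.

*Step 3: a correlation inequality.* Let $n$ be large. When the geodesic $P$ is unique and meets $U'$, let $y$ be the first point of $\mathcal G_n$, in a fixed order, within distance $r_n/4$ of $P\cap U'$. There is a deterministic $k_0$ such that $B_{6r_k}(y)\subset U$ for $k_0\le k\le n$. Let $I$ be the set of even integers in $[k_0,n]$. The data
$$\Sigma=\big(y,(V(y,r_k))_{k\in I}\big)$$
are a function of $P$.

Let $F_n$ be the event that $F$ holds and $E(y,r_k)$ holds for at least $n/4$ indices $k\in I$. Almost surely on $F$, the event $F_n$ holds for all large $n$. It therefore suffices to show that $\mathbb P(F_n)\to0$.

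Fix a value $\sigma=(y,(V_k))$ of $\Sigma$. For $V_k\ne\emptyset$, put $\phi_k=\phi_{V_k}^{y,r_k}$. These functions have disjoint supports. So, modulo constants,
$$h=h^\perp+\sum_k\xi_k\phi_k,$$
where the $\xi_k$ are independent standard Gaussians, independent of $h^\perp$. Given $h^\perp$, two monotonicity properties hold.

- Whether $(y,r_k,V_k)$ is blocked depends only on $\xi_k$, and is increasing in $\xi_k$. This uses that the indices are even.
- The event $\{\Sigma=\sigma\}$ is increasing in $(\xi_k)$. On this event every $\phi_k$ vanishes on $P$. Increasing the $\xi_k$ thus preserves the length of $P$ and shortens no path, so $P$ remains the unique geodesic.

Let $J$ be the set of $k\in I$ such that $V_k\neq\emptyset$ and $(y,r_k,V_k)$ is blocked when $\xi_k=2L$. This set is determined by $h^\perp$.

On $F_n\cap\{\Sigma=\sigma\}$ no index is blocked, by Step 1. Hence $\xi_k<2L$ for all $k\in J$. Moreover, every $k\in I$ for which $E(y,r_k)$ holds has $V_k\ne\emptyset$, since otherwise it would be blocked. Such a $k$ lies in $J$, because $\xi_k+L\le2L$. So $|J|\ge n/4$.

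Let $\Phi$ be the standard normal distribution function. Harris's inequality gives
$$\mathbb P\big(\Sigma=\sigma,\ \xi_k<2L\ \forall k\in J\,\big|\,h^\perp\big)\le\Phi(2L)^{|J|}\,\mathbb P(\Sigma=\sigma\mid h^\perp).$$
Integrating over $\{|J|\ge n/4\}$ and summing over $\sigma$ yields $\mathbb P(F_n)\le\Phi(2L)^{n/4}\to0$. ∎

## 7. Proof of Theorem 2

We need a dimension criterion that applies to a non-doubling metric. It is related to the theorems on wiggly sets in [BJ, GJM]. The idea of shrinking a metric near the set is from [BT, Az].

Let $d$ be a length metric on $\mathbb C$ that induces the Euclidean topology and satisfies $|x-x'|\le Cd(x,x')^\chi$ on bounded sets. Lengths and the element $ds$ refer to $d$.

Given $(y,r)$, let $d_{\mathbb A}$ be the internal metric of $\mathbb A=\mathbb A_{r/2,4r}(y)$, and let $H=H(y,r)$ be the $d_{\mathbb A}$-diameter of $\partial B_{3r}(y)$. A *crossing* is a rectifiable path $P$ in $\overline{\mathbb A}_{r,2r}(y)$ joining the two boundary circles. Its *excess* $\operatorname{ex}(P)\ge0$ is its length minus the $d_{\mathbb A}$-distance between its endpoints.

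For a continuum $K$, call $(y,r)$ *$\delta$-rough* if $K$ meets $B_r(y)$ and every crossing satisfies
$$\operatorname{ex}(P)+\frac1r\int_P\operatorname{dist}(\cdot,K)\,ds\ge\delta H.\tag{7.1}$$

**Lemma 7.1.** Let $\delta\in(0,1)$. Suppose that for all large $n$ and every $x\in K$, there is a point $y$ with $|x-y|\le r_n/4$ such that $(y,r_k)$ is $\delta$-rough for at least $n/2$ indices $k\in[1,n]$. Then $\dim_dK\ge1+c$, where $c=c(\delta,\chi)>0$.

*Proof.* *The weights.* For each $k\ge1$, choose a maximal $r_k/4$-separated set $Z_k$ of points $y$ for which $(y,r_k)$ is $\delta$-rough. For large $n$, every $x\in K$ is within $r_k/2$ of $Z_k$ for at least $n/2$ indices $k\le n$.

For $y\in Z_k$ and $r=r_k$, take $(2/r)$-Lipschitz cutoffs $\eta_1,\eta_2$ with values in $[0,1]$. Let $\eta_1$ equal $1$ on $\overline B_{r/2}(y)$ and vanish off $B_r(y)$. Let $\eta_2$ equal $1$ on $\overline B_{2r}(y)$ and vanish off $B_{3r}(y)$. Put
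$$\phi_{y,k}=-\eta_1+\frac8{\delta r}\,\eta_2\operatorname{dist}(\cdot,K).$$

Fix distinct points $x_0,x_1\in K$. List the functions $\phi_{y,k}$ with $x_0,x_1\notin B_{3r_k}(y)$ as $\phi_1,\phi_2,\dots$, in order of increasing $k$. Put $f_i=\varepsilon(\phi_1+\dots+\phi_i)$, and let $d_i$ be the length metric with element $e^{f_i}ds$. Thus $d_0=d$.

At each level $k$, the supports have bounded overlap and lie within distance $4r_k$ of $K$. Summing geometric series gives the following, with $C=C(\delta)$.

- Any finite sum of distinct $\phi_{y,k}$ is at most $C$.
- Any such sum with all levels $k\le n$ is $(C/r_n)$-Lipschitz.

Hence we can fix $\varepsilon=\varepsilon(\delta)>0$ with two properties. First, $f_i\le1$ for all $i$. Second, if $\phi_i=\phi_{y,k}$, then the oscillation $\omega$ of $f_{i-1}$ on $B_{4r_k}(y)$ satisfies $e^{\omega+\varepsilon}\le1+\delta/2$.

*Claim:* $d_i(x_0,x_1)\ge d_{i-1}(x_0,x_1)$.

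Let $\phi_i=\phi_{y,k}$ and $r=r_k$, and take a rectifiable path from $x_0$ to $x_1$. Only finitely many of its excursions into $B_{3r}(y)$ reach $B_r(y)$. Off these excursions, $\phi_i\ge0$. So it suffices to show that the $d_i$-length of each such excursion $P$ is at least the $d_{i-1}$-distance between its endpoints.

Let $\ell$ be the $d$-length of $P$. Let $\ell_*\le H$ be the internal $d$-distance in $B_{4r}(y)$ between its endpoints. Let $f_*$ be the infimum of $f_{i-1}$ on $B_{4r}(y)$.

If $\ell>(1+\delta/2)\ell_*$, then
$$\int_Pe^{f_i}ds\ge e^{f_*-\varepsilon}\ell\ge e^{f_*+\omega}\ell_*.$$
The right side is at least the $d_{i-1}$-distance between the endpoints.

Otherwise, $\ell\le2H$ and $\ell-\ell_*\le\delta H/2$. The excursion contains a crossing $P'$, and $\operatorname{ex}(P')\le\ell-\ell_*$. By (7.1), $r^{-1}\int_{P'}\operatorname{dist}(\cdot,K)\,ds\ge\delta H/2$. Therefore
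$$\int_P(e^{f_i}-e^{f_{i-1}})\,ds\ge\varepsilon\int_Pe^{f_{i-1}}\phi_i\,ds\ge\varepsilon e^{f_*}(4H-2e^\omega H)\ge0.$$
This proves the claim. Consequently,
$$d_i(x_0,x_1)\ge d(x_0,x_1)\qquad\text{for all }i.\tag{7.2}$$

*Covering.* Since $f_i\le1$, we can fix $\rho>0$ such that $B_\rho(x_0)$ and $B_\rho(x_1)$ have $d_i$-diameter at most $d(x_0,x_1)/4$ for all $i$.

Let $x\in K$ lie outside these two disks, and let $n$ be large. Every $\phi_j(x)$ is nonpositive, and at least $n/2-C_\rho$ of the listed functions of level at most $n$ equal $-1$ at $x$. By the two bounds on sums, once $f_i$ includes all levels up to $n$,
$$f_i\le-\varepsilon n/2+C_\rho\qquad\text{on }B_{r_n}(x).\tag{7.3}$$

Cover $K$ by finitely many nonempty relatively open sets $S_j$ with small $d$-diameters $\delta_j$. Suppose $S_j$ contains such a point $x$. Any two points of $S_j$ are joined by a path of $d$-length at most $2\delta_j$, and this path stays within Euclidean distance $C\delta_j^\chi$ of $x$. By (7.3), for large $i$ the $d_i$-diameter of $S_j$ is at most $C'\delta_j^{1+c}$. Here $c=\chi\varepsilon/(2\log2)$, and $C'$ does not depend on the cover.

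These sets and the two disks cover the connected set $K$. Chaining from $x_0$ to $x_1$ and using (7.2) gives
$$d(x_0,x_1)\le\tfrac12d(x_0,x_1)+C'\sum_j\delta_j^{1+c}.$$
So $K$ has positive $(1+c)$-dimensional Hausdorff measure for $d$. ∎

**Proposition 7.2.** Let $d$ be the Euclidean metric or $D_h$. There is $c=c(\gamma)>0$ such that almost surely every continuum $K$ contained in a free boundary has $\dim_dK\ge1+c$.

*Proof.* Let $E_\delta(y,r)$ be the event that for every $u\in\mathcal S(\mathbb A_{r/2,4r}(y))$ and every crossing $P$,
$$\operatorname{ex}(P)+\int_P\min\Big\{\frac14,\frac{\operatorname{dist}(\cdot,\Gamma(u))}r\Big\}\,ds\ge\delta H.\tag{7.4}$$
Adding a constant to $h$ multiplies solutions and lengths by constants. So $E_\delta(0,1)\in\mathcal F(\mathbb A_{1/2,4})$.

We claim that almost surely $E_\delta(0,1)$ holds for some $\delta>0$. If not, there are $u_n$ and $P_n$ for which the left side of (7.4) tends to zero. The lengths of the $P_n$ are bounded. By Arzelà–Ascoli and lower semicontinuity of length, a subsequence converges uniformly to a crossing $P$ with zero excess. Short subarcs of $P$ are then $d$-geodesics.

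Every $x\in P$ satisfies $\operatorname{dist}(x,\Gamma(u_n))\to0$. Otherwise, along a subsequence, a small fixed disk $B_{2\rho}(x)$ would miss $\Gamma(u_n)$. The length of $P_n$ inside $B_\rho(x)$ is bounded below, so the integral in (7.4) would not tend to zero.

By Lemma 3.2(d), $P$ lies in a free boundary. This contradicts Proposition 6.2 or 6.3, and proves the claim.

Now fix a deterministic $\delta$ so small that Corollary 4.2 applies to $E_\delta$ with $\kappa=1/4$. Let $K\subset\Gamma(u)$ with $u\in\mathcal S(U)$. Suppose that $K$ meets $B_r(y)$ and that $r$ is small enough that $B_{4r}(y)\subset U$. Points of $K$ within $r/4$ of a crossing lie in the annulus, so (7.4) for the restriction of $u$ implies (7.1). Hence Lemma 7.1 applies. ∎

*Proof of Theorem 2.* The upper bound follows from Proposition 6.1, and the bounds for continua from Proposition 7.2. It remains to find a continuum in $O\cap\partial\Lambda_t(z)$.

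Take a closed disk in $O$ centred on $\partial\Lambda_t(z)$. Since $\Lambda_t(z)$ is the interior of its closure, this disk meets both $\Lambda_t(z)$ and the complement of its closure. So $\partial\Lambda_t(z)$ separates the disk. A totally disconnected compact set cannot separate a disk, so the required continuum exists. ∎

## 8. Proof of Theorem 3

We fill a hole just before it closes. The link between holes and non-uniqueness also appears in [AB2].

**A hole.** Fix $z$, a nonempty open interval $J\subset(0,\infty)$ and $\varepsilon>0$. The function $T=T(z,\cdot)$ is continuous and unbounded, with $T(z)=0$. So $T^{-1}(J)$ is a nonempty open set not containing $z$. By Proposition 6.2, there is a trap $(y,r)$ with $B_{6r}(y)\subset T^{-1}(J)$ such that $O=B_{5r}(y)$ has $\mu(O)<\varepsilon$. Put
$$t_0=\max_{\partial O}T,\qquad t_1=\max_{\overline O}T.$$
Both lie in $J$. By (5.4), $v_{t_0}$ has a zero on $\partial O$. By (6.1) it vanishes near $y$, so $t_1\ge T(y)>t_0$.

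For $t\in(t_0,t_1)$ we have $\partial O\subset\Omega_t$ and $O\not\subset\overline{\Lambda_t}$. So $\mathbb C\setminus\overline{\Lambda_t}$ is disconnected.

**A modified obstacle problem.** Fix $t'\in(t_0,t_1)$ and an open disk $B\supset\overline{\Omega_{t_1}}$. Let $\varphi=\operatorname{dist}(\cdot,\mathbb C\setminus O)$. Let $Z$ be the union of $\overline O$ and a path in $\Omega_{t'}$ from $z$ to $\partial O$. Then $v_{t'}+\varphi\ge c_0$ on $Z$ for some $c_0>0$.

For $t\in(t',t_1)$ we have $\mu(O\setminus\Omega_t)\le t_1-t$. So for all $t$ close enough to $t_1$,
$$g:=G_B(\mu|_{O\setminus\Omega_t})<c_0.$$
Fix such a $t$. Put $w_0=G_B\mu-tG_B(z,\cdot)$, and let $w$ be the least superharmonic majorant of $w_0-\varphi$ in $B$. Since the obstacle is continuous, $w$ is continuous and is harmonic wherever it exceeds the obstacle; see [BG, Appendix A].

Set $u=w-w_0$ and $N=\{u>-\varphi\}$. Then
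$$u\ge-\varphi,\qquad\Delta u\le\mu-t\delta_z\ \text{ in }B,\qquad\Delta u=\mu-t\delta_z\ \text{ in }N.$$
Minimality gives $u\le v_t$. The function $u-v_t+g$ is superharmonic in $\Omega_t\cup O$ and nonnegative outside it, so $u\ge v_t-g$. Since $v_t\ge v_{t'}$ by (5.2), it follows that
$$Z\subset N\subset\Omega_t\cup O,\qquad u=0\ \text{ off }N.$$

Extend $u$ by zero to $\mathbb C$. On $U=\mathbb C\setminus(\overline O\cup\{z\})$, it is continuous, nonnegative, and subharmonic where positive. It is therefore subharmonic on $U$. So $u\in\mathcal S(U)$, with free boundary $\partial N$. Proposition 6.1 gives $\mu(\partial N)=0$, and hence
$$\Delta u=\mu|_N-t\delta_z\qquad\text{in }\mathbb C.\tag{8.1}$$
The set $N$ is connected. Indeed, on a component disjoint from the connected set $Z$, the function $u$ would be positive and subharmonic with zero boundary values.

**The new ball.** Let $A=\operatorname{int}\overline N$. It is bounded, connected and equal to the interior of its closure. Also $\mu(\partial A)=0$ and $\mu|_A=\mu|_N$.

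Since $u$ is supported in $\overline A$, we may test (8.1) against any function harmonic near $\overline A$. This gives $\mu(A)=t$ and the mean value property. As in (5.3), the identity $u(x)=0$ for $x\notin A$ is the mean value property for $\log|\cdot-x|$. A Green function with pole $x$ differs from a multiple of this function by a harmonic function. By Fubini's theorem, the mean value property therefore holds for the Green potentials too. So $A$ is a harmonic ball.

Finally, $O\subset A$ and $O\not\subset\overline{\Lambda_t}$, so
$$0<\mu(A\setminus\Lambda_t)\le\mu(O)<\varepsilon.$$
We have constructed such an $A$ for all $t$ in an open subinterval of $J$. Since $J$ was arbitrary, for each $\varepsilon$ these $t$ contain an open dense set. Intersecting over $\varepsilon=1/j$, $j\in\mathbb N$, and applying Baire's theorem gives the last assertion. ∎
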